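# Symmetric Capacity of the Gaussian Interference Channel with an Out-of-Band Relay to within a Constant Gap by Amplify-and-Forward

Claude

*Autonomous unpublished manuscript*

*Abstract*—Tian and Yener determined the symmetric capacity of the symmetric Gaussian interference channel with an out-of-band half-duplex relay to within 1.14625 bits for duplexing factor 0.5, and to within 1.27125 bits for arbitrary duplexing factors. Their proof uses nested lattice codes and treats six interference regimes. This paper gives a short, self-contained proof in which one scheme serves all channel parameters. The sources use Gaussian codebooks with a single common-private split, the relay rescales and retransmits what it hears, and each destination decodes the two common messages jointly from both bands. The decoding constraints match the outerbounds term by term. Against the same outerbounds, the two gaps are reduced to 0.89625 and 1.14625 bits.

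*Index Terms*—Interference Relay Channel, Out-of-Band Relay, Approximate Capacity, Amplify-and-Forward, Han-Kobayashi Scheme

## I. INTRODUCTION

Links that share a wireless band disturb one another, and the two-user interference channel (IC) is the basic model of this effect. The capacity of the Gaussian IC is known under strong interference [2], [3]. For general gains, reference [4] showed that the Han-Kobayashi scheme [2] is within half a bit per real dimension of capacity when the private signals reach the unintended destination at the noise level.

A relay working in a separate band can assist both links. Reference [5] introduced this model, the interference channel with an out-of-band relay (IC-OBR), and found its capacity under various conditions on the gains. For the symmetric IC-OBR, Tian and Yener [1] obtained a constant gap to the symmetric capacity for all gains. Guided by a linear deterministic model, they distinguish six interference regimes. In four of them the relay decodes a modulo sum of nested lattice codewords, and each of these four calls for its own rate and gap calculation. This is the closest earlier work, and the only proof of the result that we know of.

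Relays that do not decode have led to constant gap results in neighboring models. Amplify-and-forward does so for the three-node Gaussian relay channel [6]. References [7], [8] combine the Han-Kobayashi scheme with a relay that quantizes and bins an in-band observation, and obtain a constant gap when the relay is suitably weak.

In this paper, we prove the constant gap theorem of [1, Theorem 2] with amplify-and-forward. Such a relay gives each destination a second noisy observation of the sum of the two transmissions. If only the common messages are sent through the relay, this observation raises every constraint on decoding them by essentially the capacity of the relay path. The outerbounds exceed those of the IC by the same amount, up to a constant. Thus one calculation covers all regimes, with no lattices and no further message splitting.

The ingredients are known. The message split is from [2]. The power split is that of [4], in the form found in [9], [10]. Sending a common message in both bands appears in [5] and [1], and the relay in the deterministic schemes of [1] already forwards its input unchanged. The outerbounds are those of [1], and we prove them again in full. Our contribution is the observation that Gaussian amplify-and-forward with joint decoding suffices, together with the resulting proof and the smaller constants.

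Section II sets up the model. Section III gives the outerbounds, the achievable rate and the constant gap result. Section IV is the conclusion. The appendices prove the outerbounds and a standard random coding lemma.

## II. SYSTEM MODEL

We use the model of [1]. Fix real gains $h_d,h_c,h_r$ and a duplexing factor $\alpha\in[0,1]$. For block length $m$, let $n=\lfloor\alpha m\rfloor$. The messages $W_1,W_2$ are independent and uniform, and $W_i$ takes $\lceil 2^{mR_i}\rceil$ values. Source $i$ maps $W_i$ to $X_i\in\mathbb R^m$ and $X_{iR}\in\mathbb R^n$. The outputs of the IC and the observation of the relay are

$$Y_1=h_dX_1+h_cX_2+Z_1,\qquad Y_2=h_cX_1+h_dX_2+Z_2, \tag{1}$$

$$Y_R=h_r(X_{1R}+X_{2R})+Z_R. \tag{2}$$

The relay sends a function $X_R\in\mathbb R^{m-n}$ of $Y_R$, and destination $i$ receives

$$Y_{iR}=h_rX_R+Z_{iR}. \tag{3}$$

All noise entries are independent $\mathcal N(0,1)$. The expected energy of each transmitted vector is at most its length. Destination $i$ estimates $W_i$ from $(Y_i,Y_{iR})$. The symmetric capacity $C_{sym}$ is the supremum of the rates $R$ such that $(R,R)$ is achievable with vanishing average error probability.

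Logarithms are to base 2, and $C(x)=\frac12\log(1+x)$. We write

$$s=h_d^2,\qquad c=h_c^2,\qquad g=h_r^2,$$

$$\tau=\min\{\alpha,1-\alpha\},\qquad \rho=\min\{\alpha C(2g),\,(1-\alpha)C(g)\}.$$

These definitions give

$$\tau C(g)\le\rho\le\tau C(2g),\qquad\text{and}\qquad \rho=\tau C(g)\ \text{ if }\alpha\ge 0.5. \tag{4}$$

## III. THE SYMMETRIC GAUSSIAN INTERFERENCE CHANNEL WITH AN OUT-OF-BAND RELAY

### A. Outerbounds

*Proposition 1:* If $c\ge s$, every achievable sum rate is at most each of

$$C_{sum,1}=2C(s)+2\tau C(g),\qquad C_{sum,2}=C(s+c)+\rho. \tag{5}$$

If $c<s$, every achievable sum rate is at most each of

$$C_{sum,3}=2C\Big(c+\frac{s}{1+c}\Big)+2\rho,\qquad C_{sum,4}=C(s)+C\Big(\frac{s}{1+c}\Big)+\rho. \tag{6}$$

*Proof:* See Appendix A. ∎

*Remark 1:* These are the four bounds of [1], with two misprints corrected. In the text we used, [1, (22)] has $h_c$ in place of $h_r$ in the relay term, and [1, (25)] omits the term $C(s/(1+c))$ that appears in its derivation [1, (139)]. The corrections are necessary. As printed, the first bound fails when $s=c=0<g$, and the second fails when $c=g=0<s$.

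As in [1], define

$$\overline C_{sym}=\begin{cases}\frac12\min\{C_{sum,1},C_{sum,2}\}, & c\ge s,\\[2pt] \frac12\min\{C_{sum,3},C_{sum,4}\}, & c<s.\end{cases} \tag{7}$$

To handle the two cases together, put

$$A=\begin{cases}C(s), & c\ge s,\\[2pt] C\big(c+\frac{s}{1+c}\big), & c<s,\end{cases}\qquad\quad B=C(s+c)+C\Big(\frac{(s-c)^+}{1+c}\Big), \tag{8}$$

where $x^+=\max\{x,0\}$. Then $B+\rho$ equals $C_{sum,2}$ when $c\ge s$. When $c<s$, we have $B=\frac12\log\frac{(1+s+c)(1+s)}{1+c}$, so $B+\rho$ equals $C_{sum,4}$. Using (4),

$$\overline C_{sym}\le\min\Big\{A+\rho,\ \frac{B+\rho}{2}\Big\}. \tag{9}$$

### B. An achievable rate for all channel parameters

We need the coding theorem for a Gaussian multiple access channel (MAC) with two bands.

*Lemma 1:* Let $k/m\to\tau$. Each of two users has $\lceil 2^{mR}\rceil$ codewords $(u_i,u_i')\in\mathbb R^m\times\mathbb R^k$, with all entries independent $\mathcal N(0,1)$. A receiver observes

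$$a_1u_1+a_2u_2+z,\qquad b(u_1'+u_2')+z',$$

where the noise entries are independent $\mathcal N(0,1)$. If

$$R<C(\min\{a_1^2,a_2^2\})+\tau C(b^2),\qquad 2R<C(a_1^2+a_2^2)+\tau C(2b^2),$$

then both messages can be decoded with an error probability, averaged over the codebooks, that tends to zero. For a single user observing $a_1u_1+z$, the same holds if $R<C(a_1^2)$.

*Proof:* See Appendix B. ∎

*Proposition 2:* Let $g'=g^2/(1+3g)$ and $r=\tau C(g')$. For all gains and all $\alpha$,

$$C_{sym}\ge\min\Big\{A+r,\ \frac{B+r}{2}\Big\}-\frac12. \tag{10}$$

*Proof:* Set

$$k=\min\{n,m-n\},\qquad p=\frac1{1+c},\qquad N=1+cp,\qquad K=N+sp.$$

Note that $k/m\to\tau$ and $N<2$.

*Encoding.* Each source splits its message into a common part of rate $R_c$ and a private part of rate $R_p$. The common part selects a codeword $(U_i,U_i')\in\mathbb R^m\times\mathbb R^k$, and the private part selects $V_i\in\mathbb R^m$. All codebook entries are independent $\mathcal N(0,1)$. Source $i$ sends

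$$X_i=\sqrt{1-p}\,U_i+\sqrt p\,V_i$$

into the IC, and sends $U_i'$ in the first $k$ uses of its link to the relay. The relay retransmits its first $k$ observations, divided by $\sqrt{1+2g}$. The remaining uses of the relay band are idle. Destination $i$ therefore receives from the relay

$$\frac{g}{\sqrt{1+2g}}\,(U_1'+U_2')+\text{white Gaussian noise of variance }1+\frac{g}{1+2g}. \tag{11}$$

The signal-to-noise ratio of each user in (11) is $g'$.

*Decoding.* Each destination first decodes both common messages from $Y_i$ and (11) together. It regards the two private signals as noise, so the total noise in $Y_i$ is white Gaussian of variance $K$, independent of the common codebooks and of (11). It then subtracts the common codewords from $Y_i$ and decodes its own private message in noise of variance $N$. We may analyze the second step with the true common codewords subtracted and add the two error probabilities. By Lemma 1 and $\tau C(2g')\ge r$, we can approach the rates

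$$R_c=\min\left\{C\Big(\frac{\min\{s,c\}(1-p)}{K}\Big)+r,\ \ \frac12\,C\Big(\frac{(s+c)(1-p)}{K}\Big)+\frac r2\right\}, \tag{12}$$

$$R_p=C\Big(\frac{sp}{N}\Big)=\frac12\log\frac KN. \tag{13}$$

If either rate is zero, that part has only one message and needs no decoding.

*Power constraints.* Multiply every transmitted signal, including that of the relay, by $\sqrt{1-\epsilon}$. The rates change by an amount that vanishes with $\epsilon$. Let any node whose block would exceed its energy budget send zero instead. By the law of large numbers, this happens with probability tending to zero. The power constraints now hold for every choice of codebooks, and the average error probability still vanishes, so good deterministic codebooks exist.

*Rate calculation.* We add $R_p$ to each term of (12). Since $K+s(1-p)\ge1+s$ and $K+c(1-p)=1+c+\frac{s}{1+c}$,

$$R_p+C\Big(\frac{\min\{s,c\}(1-p)}{K}\Big)=\frac12\log\frac{K+\min\{s,c\}(1-p)}{N}\ \ge\ A-\frac12. \tag{14}$$

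Since $K+(s+c)(1-p)=1+s+c$ and $K=1+\frac{s+c}{1+c}\ge1+\frac{(s-c)^+}{1+c}$,

$$2R_p+C\Big(\frac{(s+c)(1-p)}{K}\Big)=C(s+c)+\frac12\log K-\log N\ \ge\ B-1. \tag{15}$$

Hence $R_p+R_c$ is at least the right side of (10). ∎

### C. Constant gap result for symmetric capacity

*Theorem 1:* For all $h_d,h_c,h_r$, and for $\alpha=0.5$ (indeed, for every $\alpha\ge0.5$),

$$\overline C_{sym}-0.89625\le C_{sym}\le\overline C_{sym}. \tag{16}$$

For all $h_d,h_c,h_r$ and every $\alpha\in[0,1]$,

$$\overline C_{sym}-1.14625\le C_{sym}\le\overline C_{sym}. \tag{17}$$

*Proof:* The upper bounds follow from Proposition 1. Since $g'\le g$, we have $r\le\rho$, so (9) and (10) give

$$\overline C_{sym}-C_{sym}\le\frac12+\rho-r. \tag{18}$$

Moreover,

$$\frac{1+g}{1+g'}=\frac{1+4g+3g^2}{1+3g+g^2}\le3,\qquad \frac{1+2g}{1+g'}\le\frac{2(1+g)}{1+g'}\le6. \tag{19}$$

Now use (4) and $\tau\le\frac12$. For $\alpha\ge0.5$, the right side of (18) is at most $\frac12+\frac14\log3<0.89625$. For every $\alpha$, it is at most $\frac12+\frac14\log6<1.14625$. ∎

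*Remark 2:* The bound (17) holds for each prescribed $\alpha$. It therefore also holds when $C_{sym}$ and $\overline C_{sym}$ are both maximized over $\alpha$, which is the comparison made in [1]. In fact, the scheme with $\alpha=0.5$ is within 1.14625 bits of the maximized outerbound. To see this, use $\rho\le\frac12C(2g)$ in (9), $r=\frac12C(g')$ in (10), and (19).

### D. Discussion

The two terms of (12) explain why no classification of the interference is needed. When the first is active, the bottleneck is decoding one common message given the other. The same relay signal then helps both users, and the sum rate gains $2r$. When the second is active, the bottleneck is decoding the pair, and the sum rate gains $r$. The schemes of [1] realize these two uses of the relay through separate layers of codewords. Here the joint decoder realizes both with the same codebooks.

Theorem 1 improves the worst-case gap, but not the rate at every parameter value. For example, the scheme of [1] is exactly optimal when $\alpha=0.5$ and $s\le c\le s+s^2$, and we do not recover that fact.

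## IV. CONCLUSION

We have shown that one Han-Kobayashi code and an amplify-and-forward relay achieve the symmetric capacity of the Gaussian IC-OBR to within 0.89625 bits for duplexing factor 0.5, and to within 1.14625 bits for any duplexing factor. This implies the constant gap theorem of [1] for all channel parameters.

## APPENDIX A
## OUTERBOUNDS FOR THE GAUSSIAN IC-OBR

Consider a sequence of codes with vanishing error probability, and write $W=(W_1,W_2)$. We use Fano's inequality, data processing, and the fact that a vector in $\mathbb R^\ell$ with average coordinate variance at most $v$ has differential entropy at most $\frac\ell2\log(2\pi ev)$.

### A. Two preliminary estimates

Given $W$, the outputs $Y_1$ and $Y_{1R}$ are independent. Also, $W\to Y_R\to X_R\to Y_{1R}$ is a Markov chain. Because the sources are independent, $Y_R$ has average variance at most $1+2g$. Thus

$$I(W;Y_{1R}|Y_1)\le I(W;Y_{1R})\le\min\{nC(2g),(m-n)C(g)\}=m\rho+o(m). \tag{20}$$

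Given $W_2$, the average variance of $Y_R$ is at most $1+g$, so in the same way

$$I(W_1;Y_{1R}|Y_1,W_2)\le\min\{nC(g),(m-n)C(g)\}=m\tau C(g)+o(m). \tag{21}$$

Both estimates also hold with the users exchanged.

Next, let $X,F,Z\in\mathbb R^m$ be independent. Suppose that $Z$ is white Gaussian of unit variance, and that $X$ and $F$ have average variances at most $1$ and $v$. Then, for real $a,b$,

$$h(aX+F\,|\,bX+Z)\le\frac m2\log\Big(2\pi e\Big(v+\frac{a^2}{1+b^2}\Big)\Big). \tag{22}$$

Indeed, subtracting $\frac{ab}{1+b^2}(bX+Z)$ from $aX+F$ does not change the conditional entropy. It leaves $F+\frac{a}{1+b^2}(X-bZ)$, whose average variance is at most $v+\frac{a^2}{1+b^2}$. Dropping the conditioning gives (22).

### B. The bound $C_{sum,1}$

By Fano's inequality and (21),

$$mR_1\le I(W_1;Y_1,Y_{1R}|W_2)+o(m)\le mC(s)+m\tau C(g)+o(m).$$

Adding the same bound for $R_2$ gives $C_{sum,1}$.

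### C. The bound $C_{sum,3}$

We use the genie signals of [4], namely $Q_1=h_cX_1+Z_2$ and $Q_2=h_cX_2+Z_1$. Since $Y_1=h_dX_1+Q_2$, Fano's inequality and (20) give

$$\begin{aligned}mR_1&\le I(W_1;Y_1,Q_1)+m\rho+o(m)\\&=h(Q_1)+h(Y_1|Q_1)-h(Q_2)-h(Z_2)+m\rho+o(m).\end{aligned}$$

By (22) with $X=X_1$, $F=Q_2$, $Z=Z_2$ and $v=1+c$,

$$h(Y_1|Q_1)-h(Z_2)\le mC\Big(c+\frac{s}{1+c}\Big).$$

When we add the corresponding bound for $R_2$, the terms $h(Q_1)$ and $h(Q_2)$ cancel. This gives $C_{sum,3}$.

### D. The bounds $C_{sum,2}$ and $C_{sum,4}$

It suffices to show that $R_1+R_2\le B+\rho$. We give destination 1 enough side information to imitate destination 2. The argument follows [3] and [11], and a deterministic version appears in [1, Appendix A].

Let $d=(s-c)^+$ and $T=\sqrt d\,X_2+Z_T$, where $Z_T$ is independent white Gaussian noise of unit variance. From $(W_1,Y_1,T)$ one can compute $Q_2=Y_1-h_dX_1$, and then

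$$\frac{h_d}{c+d}\big(h_cQ_2+\sqrt d\,T\big)=h_dX_2+\tilde Z.$$

Here $\tilde Z$ is white Gaussian of variance $s/(c+d)\le1$, independent of $(W,Y_{1R})$. (If $c+d=0$, then $s=0$ and we use the zero vector.) Add $h_cX_1$, together with fresh Gaussian noise that raises the noise variance to 1. The result $Y_2'$ is such that $(W,Y_2',Y_{1R})$ has the same distribution as $(W,Y_2,Y_{2R})$.

Hence $W_2$ can be decoded from $(W_1,Y_1,Y_{1R},T)$ with vanishing error probability. By Fano's inequality,

$$\begin{aligned}m(R_1+R_2)&\le I(W_1;Y_1,Y_{1R})+I(W_2;Y_1,Y_{1R},T|W_1)+o(m)\\&=I(W;Y_1)+I(W;Y_{1R}|Y_1)+I(W_2;T|W_1,Y_1,Y_{1R})+o(m)\\&\le mC(s+c)+m\rho+h(T|Q_2)-h(Z_T)+o(m).\end{aligned}$$

The last step uses (20) and the fact that $Q_2$ is a function of $(W_1,Y_1)$. Finally, (22) with $X=X_2$, $F=Z_T$, $Z=Z_1$ and $v=1$ gives

$$h(T|Q_2)-h(Z_T)\le mC\Big(\frac d{1+c}\Big).$$

By (8), $R_1+R_2\le B+\rho$. ∎

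## APPENDIX B
## PROOF OF LEMMA 1

This is the usual random coding argument for the MAC (see [12, Ch. 4]), written for two bands of different lengths. Let $y$ be the entire output and $x_i=(u_i,u_i')$. Let $f$ denote conditional densities under independent Gaussian inputs. For nonempty $J\subseteq\{1,2\}$, set

$$\imath_J=\log\frac{f(y|x_1,x_2)}{f(y|x_{J^c})},\qquad I_J=C\Big(\sum_{j\in J}a_j^2\Big)+\tau C(|J|b^2).$$

By hypothesis, there is $\delta>0$ with $|J|R<I_J-2\delta$ for all $J$. The decoder looks for a unique message pair whose codewords satisfy $\imath_J>m(I_J-\delta)$ for all $J$.

For the transmitted pair, $\imath_J/m\to I_J$ in probability, by the law of large numbers in each band. Now consider a pair that is wrong exactly in the positions $J$. Its codewords $x_J$ are independent of $(y,x_{J^c})$, so $E[2^{\imath_J}]=1$. By Markov's inequality, this pair passes the test with probability at most $2^{-m(I_J-\delta)}$. There are at most $2^{m|J|R}$ such pairs, so the error probability is at most $o(1)+3\cdot2^{-m\delta}$. The single-user statement follows by the same argument with one user and $k=0$. ∎
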